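\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}

\title[Crossings and universality of the honeycomb AKLT state]{Crossings in the random graph of the honeycomb AKLT state and universality with constant overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spin-3/2 Affleck--Kennedy--Lieb--Tasaki (AKLT) state on the honeycomb lattice. A three-outcome measurement of each spin turns it into the graph state of a correlated random planar graph. Since 2010, the universality of the AKLT state for measurement-based quantum computation has rested on Monte Carlo evidence that this graph is supercritical. We prove that it is. We deduce that single-spin operations convert a patch of side $L$ into a $cL\times cL$ cluster state with probability at least $1-e^{-cL}$. This size is optimal up to the constant, and it improves the earlier conditional bound of order $L/\log L$. The results hold for an open interval of deformed AKLT states.
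\end{abstract}

\maketitle

\section{Introduction}

We study a random planar graph $G$ built from a colouring of the vertices of the honeycomb lattice with three colours. The vertices of $G$ are the monochromatic connected components, called \emph{domains}. Two domains are adjacent in $G$ when the number of lattice edges between them is odd. A colouring has probability proportional to the number of its monochromatic even subgraphs.

This graph comes from quantum computation. Every quantum circuit can be simulated by single-qubit measurements on a two-dimensional cluster state \cite{RB}. It is natural to ask whether the ground state of a simple two-body antiferromagnet has the same power, and the main candidate is the spin-3/2 AKLT state on the honeycomb lattice \cite{AKLT,KLT}. Wei, Affleck and Raussendorf \cite{WAR1,WAR2} and, independently, Miyake \cite{M} introduced a local measurement that reduces the question to percolation. After this measurement the system is in the graph state of $G$.

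In \cite{WAR2} universality is derived from two conditions: the domains are small, and $G$ crosses large boxes. Under these conditions a patch of side $L$ gives a cluster state with side of order $L/\log L$. The conditions themselves were checked by Monte Carlo simulation. Darmawan, Brennen and Bartlett \cite{DBB} extended the reduction and the simulations to the deformed states of \cite{NKZ}. Simulation is still one of the steps of the argument in the review \cite{WRA}, and recent work builds on the same percolation property \cite{Guo}. To our knowledge the conditions have not been proved.

We prove them in Theorem \ref{teo2}, with exponential bounds. From this we obtain a number of well separated crossings that is linear in $L$, and hence a cluster state of linear size (Theorem \ref{teo1}). A linear bound was known for cluster states with independently deleted sites \cite{Br}. Block renormalization of percolated graph states was used in \cite{KRE}.

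Let us describe the main difficulty. Because of the parity rule, connectivity in $G$ is neither monotone nor determined locally. A curve that blocks $G$ passes through a sequence of cycles with exactly two colour changes, which we call \emph{lenses}. Each lens is unlikely. However, lenses can be arbitrarily long, they can overlap, and monochromatic cycles nearby make them more likely. We extract from a blocking curve a chain of almost disjoint objects. Hexagonal lenses are treated exactly, with the help of planarity. Long lenses and monochromatic cycles are treated by jumping to the last visit of the curve to their domains. The Peierls estimate for such chains reduces to six linear inequalities. Its only computer-generated input is the published exact enumeration of honeycomb polygons \cite{EG}.

We do not cover the whole range of deformations for which universality is observed in \cite{DBB}, nor AKLT states of higher spin.

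\section{Model and main results}\label{sec_model}

Let $\bbH$ be the honeycomb lattice, drawn in the plane with edges of unit length. Distances and diameters refer to the sup norm. Let $\Lambda$ be a finite set of vertices of $\bbH$.

\begin{Definition}[States $\Psi$ and $\Psi_a$]
Put a two-qubit singlet on each edge with an endpoint in $\Lambda$. Project the three qubits at each $v\in\Lambda$ onto their symmetric subspace, which is a spin $3/2$. Keep the remaining qubits as boundary spins. The result is the AKLT state $\Psi$. For $a>1$ the deformed state is $\Psi_a\propto T_a^{\otimes\Lambda}\Psi$, where $T_a={\rm diag}(a/\sqrt3,1,1,a/\sqrt3)$ in the eigenbasis of the spin component $S_3$.
\end{Definition}

Thus $\Psi_a=\Psi$ when $a^2=3$. The \emph{graph state} of a graph $(V,E)$ is
\[
2^{-|V|/2}\sum_{t\in\{0,1\}^V}(-1)^{\sum_{uv\in E}t_ut_v}\,|t\rangle .
\]
The $k\times k$ \emph{cluster state} is the graph state of the $k\times k$ square grid.

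\begin{TheoremA}\label{teo1}
There are $\delta,c,L_0>0$ with the following property. Let $|a^2-3|<\delta$ and $L\ge L_0$, and let $\Lambda$ contain all vertices in $[0,L]^2$. Then adaptive single-spin measurements and unitaries convert $\Psi_a$ exactly into the $\lfloor cL\rfloor\times\lfloor cL\rfloor$ cluster state, with probability at least $1-e^{-cL}$. Success can be read from the outcomes, and the classical computation takes time polynomial in $|\Lambda|$.
\end{TheoremA}

In particular $\Psi_a$ is a universal resource. A patch of side $L$ carries $O(L^2)$ qubits, so the size in Theorem \ref{teo1} is optimal up to the value of $c$.

We now define the random graph.

\begin{Definition}[Graph $G(\sigma)$, open and closed edges]
Let $\sigma\in\{1,2,3\}^\Lambda$. An edge with both endpoints in $\Lambda$ is \emph{monochromatic} if its endpoints have the same colour, and \emph{bichromatic} otherwise. The \emph{domains} are the components of $\Lambda$ under the monochromatic edges. They are the vertices of $G(\sigma)$, and two of them are adjacent if an odd number of edges joins them.

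The \emph{label} of a bichromatic edge is the pair of domains that it joins. A bichromatic edge is \emph{closed} if an even number of edges have its label. All other edges within $\Lambda$ are \emph{open}.
\end{Definition}

The domains met by an open path form a connected set in $G(\sigma)$. A \emph{dual path} is a sequence of distinct faces in which consecutive faces share an edge. We identify it with the polygonal curve through the centres of these faces. It is \emph{closed} if it crosses only closed edges.

Let ${\rm cyc}(\sigma)=\#\{\text{monochromatic edges}\}+\#\{\text{domains}\}-|\Lambda|$, and set
\[
\mu(\sigma)\propto 2^{{\rm cyc}(\sigma)}\prod_{v\in\Lambda}\pi_{\sigma_v},\qquad
\pi_1=\pi_2=\frac{2}{a^2+3},\qquad \pi_3=\frac{a^2-1}{a^2+3}.
\]
We write $\pi_*=\max_j\pi_j$. Note that $\pi_*\to1/3$ as $a^2\to3$.

\begin{Definition}[Regular squares]
An \emph{$n$-square} is an axis-parallel square $B$ of side $24n$ such that the concentric square $B^+$ of side $26n$ has all its lattice vertices in $\Lambda$. It is \emph{regular} if
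\begin{itemize}
\item[(R1)] every domain meeting $B$ has diameter at most $n/100$;
\item[(R2)] every closed dual path whose faces lie in $B$ has diameter less than $n/2$.
\end{itemize}
\end{Definition}

\begin{TheoremA}\label{teo2}
There are $\delta,c,n_0>0$ with the following property. Let $|a^2-3|<\delta$ and $n\ge n_0$. If $B_1,\dots,B_k$ are $n$-squares and the sets $B_i^+$ have mutual distance at least $n$, then
\[
\mu(\text{none of }B_1,\dots,B_k\text{ is regular})\le e^{-cnk}.
\]
\end{TheoremA}

Taking $k=1$ and $n$ a large multiple of $\log L$ shows that, with high probability and away from the boundary, domains have logarithmic diameter and all macroscopic rectangles have open crossings.

\subsection{Outline of the paper}
In Section \ref{sec_red} we recall the reduction to $G(\sigma)$ and derive Theorem \ref{teo2} from a counting estimate, Proposition \ref{prop_main}. In Section \ref{sec_ren} we deduce Theorem \ref{teo1}. Sections \ref{sec_lens} and \ref{sec_chain} describe closed dual paths, and Section \ref{sec_count} proves Proposition \ref{prop_main}. A graph-theoretic lemma is postponed to Section \ref{sec_vm}, and three numerical series are bounded in Appendix \ref{app}.

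\section{Reduction to graph states and to patterns}\label{sec_red}

The first lemma is due to \cite{WAR1,WAR2,M} for $a^2=3$ and to \cite{DBB} in general. We include the short proof.

\begin{Lemma}\label{lem_povm}
There is a single-spin measurement with three outcomes such that, when it is applied to $\Psi_a$ at every $v\in\Lambda$, the outcome $\sigma$ has law $\mu$. Further single-spin operations then produce the graph state of $G(\sigma)$.
\end{Lemma}

\begin{proof}
Let $\Pi_j$ project onto the eigenvalues $\pm3/2$ of $S_j$. We have $\frac23\sum_j\Pi_j=1$ and $T_a^2=1+(a^2/3-1)\Pi_3$. Hence the operators
\[
F_j=\sqrt{(a^2+3)\pi_j/3}\;\Pi_jT_a^{-1}
\]
satisfy $\sum_jF_j^*F_j=1$. In terms of qubits, $\Pi_j=\sum_{s=\pm}(|s,j\rangle\langle s,j|)^{\otimes3}$, where $|\pm,j\rangle$ is the eigenbasis of the $j$-th Pauli matrix.

After outcome $\sigma$ the state is therefore proportional to $\prod_v\sqrt{\pi_{\sigma_v}}$ times a superposition over signs $(s_v)$, whose amplitude is a product over edges.
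\begin{itemize}
\item A monochromatic edge $uv$ forces $s_u=-s_v$ and gives a factor of modulus $2^{-1/2}$. Since $\bbH$ is bipartite, exactly one free bit $t_D$ remains for each domain $D$.
\item A bichromatic edge between $D$ and $D'$ gives a $2\times2$ matrix with orthogonal rows and entries of modulus $1/2$. This equals $\frac12(-1)^{t_Dt_{D'}}$ up to phases that depend on one bit each.
\item An edge leaving $\Lambda$ at $v$ gives a factor of modulus $2^{-1/2}$ and puts the boundary spin in the state $|-s_v,\sigma_v\rangle$. We count this spin with the domain of $v$.
\end{itemize}
The squared norm is thus proportional to $\mu(\sigma)$. In each domain, measure all spins but one in the basis given by the sum and the difference of their two possible states. This leaves the graph state of $G(\sigma)$, up to known single-spin phases.
\end{proof}

We next expand the factor $2^{{\rm cyc}(\sigma)}$ into loops, in the spirit of \cite{KLT}. Consider pairs $(\eta,\sigma)$, where $\eta$ is a family of vertex-disjoint cycles in $\Lambda$, called \emph{loops}, and $\sigma$ is constant on each loop. Put
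\[
\bbP(\eta,\sigma)=Z(\Lambda)^{-1}\prod_v\pi_{\sigma_v}.
\]
There are $2^{{\rm cyc}(\sigma)}$ even subgraphs made of monochromatic edges, and in a trivalent graph these are exactly the unions of vertex-disjoint cycles. So $\sigma$ has law $\mu$ under $\bbP$.

\begin{Definition}[Patterns]
A \emph{pattern} consists of a finite vertex set $W$, called its support, a colouring of $W$, and a family of disjoint cycles in $W$. It \emph{occurs} if $\sigma$ agrees with this colouring and the loops meeting $W$ are exactly these cycles. The \emph{$x$-mass} of a family of patterns is the sum of $x^{|W|}$ over the family.
\end{Definition}

Since $\sum_j\pi_j=1$, we have $Z(\Lambda\setminus W)\le Z(\Lambda)$. Therefore
\begin{equation}\label{eq_pattern}
\bbP(\text{a given pattern with support $W$ occurs})\le\pi_*^{|W|}.
\end{equation}
Patterns with disjoint supports can be united into one pattern, so these bounds multiply. We call a loop \emph{large} if its length is at least $n/100$.

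\begin{Proposition}\label{prop_main}
There are $x_0\in(1/3,0.35)$ and $c_0>0$ such that the following holds for $n$ large. For each $n$-square $B$ there is a family of patterns, supported in $B^+$ and of $x_0$-mass at most $e^{-c_0n}$, such that one of them occurs whenever $B$ is not regular and no large loop meets $B^+$.
\end{Proposition}

We postpone the proof to Section \ref{sec_count}.

\begin{proof}[Proof of Theorem \ref{teo2}]
Choose $\delta$ so that $\pi_*\le x_0$. Fix a nonempty $J\subset\{1,\dots,k\}$, and suppose that each $B_i^+$ with $i\in J$ meets a large loop. Select large loops one at a time, each meeting the first of these squares that has not yet been met. A large loop of length $\ell$ meets at most $1+\ell/n\le101\ell/n$ of the squares. Hence the selected loops have total length at least $n|J|/101$.

At most $Cn^22^\ell$ cycles of length $\ell$ meet a given $B_i^+$. By \eqref{eq_pattern}, the event considered has probability at most
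\[
e^{-n|J|/505}\sum_{j\ge1}\Big(3Cn^2\sum_{\ell\ge n/100}(0.7\,e^{1/5})^\ell\Big)^j\le e^{-n|J|/505}
\]
for $n$ large, because $0.7\,e^{1/5}<1$.

On the other hand, the probability that each $B_i$ with $i\notin J$ is irregular, with no large loop meeting $B_i^+$, is at most $e^{-c_0n(k-|J|)}$. We use the first bound if $|J|\ge k/2$ and the second otherwise. Summing over the $2^k$ sets $J$ gives the claim.
\end{proof}

\section{Renormalization and proof of Theorem \ref{teo1}}\label{sec_ren}

\emph{Local complementation} at a vertex $v$ complements the subgraph induced by the neighbours of $v$. A \emph{vertex-minor} of a graph is obtained by local complementations and vertex deletions. On graph states, both operations can be carried out with certainty by single-qubit measurements and unitaries \cite{HEB}. By Lemma \ref{lem_povm}, it is enough to find a large grid as a vertex-minor of $G(\sigma)$.

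Fix a large $n$, independent of $L$, and put $m=\lfloor L/(20n)\rfloor$. For $z\in\{0,\dots,m-1\}^2$ let $B_z$ be the $n$-square with centre $(13n,13n)+10nz$. Let $\mathcal R$ be the subgraph of $\mathbb Z^2$ induced by the sites $z$ for which $B_z$ is regular.

\begin{Lemma}\label{lem_vm}
If $\mathcal R$ has the $3k\times3k$ grid as a minor, with $k\ge2$, then $G(\sigma)$ has the $k\times k$ grid as a vertex-minor. Given the minor, the required operations can be computed in polynomial time.
\end{Lemma}

The proof is in Section \ref{sec_vm}.

\begin{proof}[Proof of Theorem \ref{teo1}]
We first count disjoint crossings by a standard duality argument (cf.\ \cite{G}). Suppose that $\mathcal R$ has fewer than $m/2$ vertex-disjoint left-right crossings. By Menger's theorem, fewer than $m/2$ sites meet all its left-right crossings. Hence there is a top-bottom path, with diagonal steps allowed, that has $t\ge m$ distinct sites of which at least $t/2$ are irregular.

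In any set of sites, at least one ninth are congruent to each other modulo $3$, and Theorem \ref{teo2} applies to those. So the probability of such a path is at most
\[
m\sum_{t\ge m}8^t\,2^t\,e^{-cnt/18}\le e^{-m},
\]
if $n$ is large enough. The same bound holds in the other direction.

With probability at least $1-2e^{-m}$, then, $\mathcal R$ has at least $m/2$ disjoint crossings in each direction. The unions of one horizontal and one vertical crossing are connected and intersect pairwise, and fewer than $m/2$ sites cannot meet all of them. They form a bramble, so $\mathcal R$ has treewidth at least $m/2-1$ \cite[Chapter 12]{D}.

A planar graph with no $t\times t$ grid minor has treewidth at most $6t-5$ \cite{RST}. Moreover, in a planar graph one can find in polynomial time a grid minor whose side is within a constant factor of the largest possible \cite{GT}. We thus find a grid minor of $\mathcal R$ with side proportional to $L$, and Lemma \ref{lem_vm} concludes the proof.
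\end{proof}

\section{Lenses: preliminary tools}\label{sec_lens}

In this section and the next we fix $(\eta,\sigma)$ and an $n$-square $B$ that satisfies (R1) but not (R2). We put $r=n/100$ and take $n$ large.

Let $\Gamma$ be a closed dual path in $B$ of diameter at least $n/2$. Passing to a subpath, we may assume that one coordinate, called the height, is minimal at its first face and maximal at its last face, and that these two heights differ by at least $n/2$. Let $S$ be the open strip between them. Prolong $\Gamma$ by two half-lines that point away from $S$. If $C$ is a cycle of $\bbH$ in $S$, then $\Gamma$ starts and ends outside $C$, and it can cross $C$ only at bichromatic edges. In particular $\Gamma$ stays outside every loop contained in $S$.

Call a label $\{D,D'\}$ \emph{central} if $D\cup D'\subset S$ and $\Gamma$ crosses an edge $g$ with this label. Then $\Gamma$ crosses every other edge $g'$ with this label. Indeed, $g$ and $g'$ are the only bichromatic edges of some cycle in $D\cup D'$, and $\Gamma$ crosses that cycle an even number of times. The number of edges with this label is even, because $g$ is closed. We pair them in the order in which they are crossed: the first with the second, the third with the fourth, and so on.

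\begin{Definition}[Lenses]
A \emph{lens} is one of these pairs $(g,g')$. Its domains are $D$ and $D'$, its \emph{entry edge} is $g$, and its \emph{exit edge} is $g'$. Its \emph{entry face} is the face of $\Gamma$ just before $g$, and its \emph{exit face} is the one just after $g'$. Its \emph{interval} is the set of crossings from $g$ to $g'$, both included.

Its \emph{cycle} is a cycle of least enclosed area among those made of $g$, $g'$, a path in $D$ and a path in $D'$. The lens is \emph{hexagonal} if this cycle has length $6$, and \emph{long} otherwise.
\end{Definition}

The curve $\Gamma$ is inside the cycle of a lens exactly between $g$ and $g'$. A vertex strictly inside the cycle is called an \emph{inner} vertex.

For any cycle of length $\ell$ in $\bbH$, counting left and right turns shows that the third edge points outwards at
\[
o=o(\ell):=(\ell+6)/2
\]
vertices, and inwards at the other $(\ell-6)/2$.

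\begin{Lemma}\label{lem_shape}
Let $C$ be the cycle of a long lens, and let $\ell$ be its length.
\begin{itemize}
\item[(i)] No edge inside $C$ joins two vertices of $C$. An inner vertex with at least two neighbours on $C$ differs in colour from each of them.
\item[(ii)] If $\ell\le16$, then the inner vertices form a path with $t\in\{1,2,3\}$ vertices, and $\ell=2t+10$. Up to translation there are $2$, $3$ and $6$ possible cycles for $\ell=12$, $14$ and $16$ respectively.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) No edge with label $\{D,D'\}$ lies inside $C$, since $\Gamma$ would cross it between $g$ and $g'$. So a path inside $C$ that joins two vertices of $C$ and stays in $D\cup D'$ would be monochromatic. It would then produce a smaller cycle of the same kind, so no such path exists. The two claims are the cases of paths with one and two edges.

(ii) By (i), exactly $(\ell-6)/2\le5$ edges leave the set of inner vertices, and this set is nonempty. A component that is a tree with $t$ vertices has $t+2\ge3$ outgoing edges. A component containing a cycle has at least $6$. To see this, note that it meets at least two zigzag lines in each of the three directions, each such line carries two outgoing edges, and each edge lies on two lines.

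So there is a single component, a tree with $t\le3$ vertices, and $\ell=2t+10$. By (i), each face inside $C$ has an inner vertex. Hence $C$ bounds the union of the faces meeting this tree. There are $2$, $3$ and $6$ translation classes of paths with $1$, $2$ and $3$ vertices.
\end{proof}

\begin{Lemma}\label{lem_seq}
There are lenses $L_1,\dots,L_N$ with disjoint intervals, in this order along $\Gamma$, such that the exit face of $L_i$ is the entry face of $L_{i+1}$. The entry face of $L_1$ and the exit face of $L_N$ are at distance at least $n/3$.
\end{Lemma}

\begin{proof}
Let $e$ be an edge crossed strictly between the two edges of a lens with cycle $C$ and domains $D,D'$. Its label is not $\{D,D'\}$, so $e$ has an endpoint in a third domain. That domain is disjoint from $C$, so it lies inside $C$. Hence every edge with the label of $e$ lies inside $C$. It follows that any two intervals are disjoint or nested.

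By (R1), every edge crossed in $S$ at distance more than $2r$ from $\partial S$ has a central label. Take a stretch of consecutive such crossings that comes within distance $2r+2$ of both sides of $S$. The maximal intervals meeting this stretch are disjoint and cover it. Their lenses have the required properties, since each lens cycle has diameter at most $2r+1$.
\end{proof}

\section{Construction of the chain}\label{sec_chain}

\subsection{Spans}
We group some of the lenses $L_1,\dots,L_N$ into blocks of consecutive lenses, called \emph{spans}. To each span we assign one or two domains.

\emph{First pass.} Scan the lenses in order. Suppose that we meet a lens $L_i$ with a domain $D$ that contains a loop. Let $L_j$ be the last lens having $D$ as a domain. Declare $L_i,\dots,L_j$ a span with domain $D$, and resume after $L_j$. Call the lenses outside these spans \emph{plain}. Their domains contain no loops.

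\emph{Second pass.} Scan the plain lenses in order. Suppose that we meet a lens $L_i$ that shares a domain with a long plain lens $L_k$, where $k\ge i$. Fix such a $k$, and let $L_j$ be the last plain lens that shares a domain with $L_k$. Declare $L_i,\dots,L_j$ a span whose domains are those of $L_k$. Discard the first-pass spans contained in it, and resume after $L_j$.

The lenses left outside all spans are plain and hexagonal. We call them \emph{hexagons}. Hexagons and spans are the \emph{items}. A span inherits the entry face of its first lens and the exit face of its last lens. The exit face of each item is then the entry face of the next. Moreover,
\begin{equation}\label{eq_dom}
\text{a domain of a span is not a domain of any other item.}
\end{equation}
Indeed, a first-pass domain belongs to no plain lens, and to no lens after its span. A second-pass domain belongs to no plain lens after its span, and an earlier hexagon having that domain would itself have started a span.

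\subsection{Witnesses}
A \emph{bead} is a loop, or a vertex that lies on no loop. A \emph{string} is a sequence of distinct beads in which consecutive beads are joined by a monochromatic edge.

The \emph{witness} of a hexagon is its set of six vertices. Now consider a span with entry face $f$ and exit face $f'$. These faces are distinct, and each has a vertex in a domain of the span. The witness of the span has three parts.
\begin{itemize}
\item The \emph{core}, which contains a cycle $C$. For a first-pass span, the core is a loop $C\subset D$ nearest to $f$ in the graph distance of $D$. For a second-pass span, $C$ is the cycle of $L_k$. If its length is at most $16$, the core also contains the inner vertices that have at least two neighbours on $C$.
\item The \emph{entry path} $Q$. This is a shortest monochromatic path from a vertex of $f$ to $C$, without its endpoint on $C$. It is empty if $f$ meets $C$, and it meets no loop.
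\item The \emph{exit string}. This is empty if $f'$ meets $C\cup Q$. Otherwise it is a shortest string whose first bead is joined to $C\cup Q$ by a monochromatic edge and whose last bead meets $f'$.
\end{itemize}
Both $f$ and $f'$ lie outside $C$, and hence so do the entry path and the exit string.

Each witness is a connected union of beads. For the inner vertices this holds because a loop through one of them would have to avoid $C$, which Lemma \ref{lem_shape}(ii) rules out.

The witness of a span is disjoint from the witnesses of all other items. Apart from the inner vertices, this is \eqref{eq_dom}. A domain of another item is disjoint from $C$ and contains an endpoint of an edge crossed outside $C$, so it lies outside $C$. Thus it contains no inner vertex, and the interiors of different core cycles are disjoint.

\subsection{Removing overlaps}
We select items $X_1,X_2,\dots$ as follows, starting with the first item and stopping at the last.
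\begin{itemize}
\item If $X_i$ is a hexagon that shares a vertex with a later hexagon, let $X_{i+1}$ be the last such hexagon. We call this a \emph{contact}.
\item Otherwise let $X_{i+1}$ be the item that follows $X_i$.
\end{itemize}
The selected items form the \emph{chain}. Their witnesses are pairwise disjoint, except that the two hexagons of a contact share one edge. That edge is monochromatic, because the bichromatic edges of a hexagon are its entry and exit edges, and different lenses do not share these.

Let $W$ be the union of the witnesses of the chain. With its colours and loops, $W$ gives a pattern that occurs. By (R1), $W\subset B^+$. Each witness is connected and has at least six vertices, consecutive witnesses are within distance $2$, and no vertex belongs to three witnesses. So Lemma \ref{lem_seq} gives
\begin{equation}\label{eq_size}
|W|\ge n/10 .
\end{equation}

\begin{Lemma}\label{lem_contact}
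Suppose that $X_i,X_{i+1}$ is a contact with common edge $e$. Let $v$ be the endpoint of $e$ such that, walking around $X_i$ from $v$ away from $e$, one meets the entry edge before the exit edge. Number the edges of $X_{i+1}$ cyclically by $0,\dots,5$, so that $e$ is edge $0$ and $v$ lies on edge $1$. Let $j$ and $k$ be the numbers of the exit and entry edges of $X_{i+1}$ respectively. Then $j<k$.

If $X_{i+1},X_{i+2}$ is also a contact, through edge $t$, then $t\in\{2,3,4\}$, $t\ne j$ and $t<k$.
\end{Lemma}

\begin{proof}
Let $J$ be the simple closed dual curve that follows $\Gamma$ from $X_i$ to $X_{i+1}$ and returns across $e$. The parts of $\Gamma$ before $X_i$ and after $X_{i+1}$ are unbounded and do not meet $J$, so they lie outside $J$. Thus the entry edge of $X_i$ lies outside $J$, and so does $v$.

The curve $J$ crosses the boundary of $X_{i+1}$ at edges $0$ and $k$. Hence the edges $1,\dots,k-1$ lie outside $J$ and the edges $k+1,\dots,5$ lie inside. Both $j$ and $t$ lead to later faces of $\Gamma$, so $j,t<k$. Finally $t\ne j$ because edge $t$ is monochromatic, and $t\notin\{0,1,5\}$ because $X_{i+2}$ does not meet $X_i$.
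\end{proof}

\section{Proof of Proposition \ref{prop_main}}\label{sec_count}

\subsection{Counting cores}
Let $p_\ell$ be the number of cycles of length $\ell$ in $\bbH$ up to translation. Counting non-backtracking walks gives $p_\ell\le2^\ell$.

A loop has $3$ colourings. A cycle of length $\ell$ has $6\binom\ell2$ colourings with exactly two bichromatic edges. By Lemma \ref{lem_shape}(i), each inner vertex of a core then has at most two possible colours. For $\ell=12$ we can say more. The three neighbours of the inner vertex cut the cycle into three paths of four edges. For the $18$ pairs of bichromatic edges on a common path, the inner vertex has two possible colours. For the other $48$ pairs it has one.

Hence the coloured cores with cycle length $\ell$ belong to a family that is invariant under lattice symmetries and under permutations of the colours, and whose $\frac13$-mass, up to translation, is at most
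\[
w_\ell=3^{-\ell}(3p_\ell+u_\ell).
\]
Here $u_\ell=0$ for $\ell\le10$, $u_\ell=3\ell(\ell-1)p_\ell$ for $\ell\ge18$, and
\begin{align*}
u_{12}&=2\cdot6\cdot(2\cdot18+48)/3=336,\\
u_{14}&=3\cdot6\cdot91\cdot\tfrac49=728,\\
u_{16}&=6\cdot6\cdot120\cdot\tfrac49=1920 .
\end{align*}

The $o$ outward half-edges of a cycle cut it into $o$ \emph{runs}, each on the boundary of one outside face. A unit cell of $\bbH$ contains six half-edges, and six pairs made of a face and one of its edges. Rotations and translations act transitively on each of these two sets. So the mass is at most $w_\ell\,o/6$ for each of the following:
\begin{itemize}
\item the cores of length $\ell$ with a given outward half-edge;
\item the cores of length $\ell$ with a run on a given face that starts, clockwise, at a given edge.
\end{itemize}
In the same way, $\ell p_\ell/6$ cycles of length $\ell$ pass through a given vertex and avoid a given edge at that vertex.

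\begin{Lemma}\label{lem_num}
We have
\begin{gather*}
M_1:=\sum_\ell\frac{w_\ell\,o(\ell)}6\le0.0062,\qquad
M_2:=\sum_\ell\frac{w_\ell\,o(\ell)^2}6\le0.045,\\
\lambda:=\sum_\ell\frac{\ell^2p_\ell}{6\cdot3^\ell}\le0.01 .
\end{gather*}
\end{Lemma}

The proof is in Appendix \ref{app}.

\subsection{Counting chains}

\begin{Lemma}\label{lem_mass}
There are $x_1>1/3$ and $C_1<\infty$ such that the patterns of all chains with a given first entry face have $x_1$-mass at most $C_1$.
\end{Lemma}

\begin{proof}
We build the pattern in steps. A step adds a hexagon, or a core with its entry path, or one bead of an exit string, together with the colours of the new vertices. Its \emph{weight} is $x$ raised to the number of new vertices. After each step we choose, from a finite nonempty list, a \emph{state} that says where the next step is attached. There are six types of state, and we give them the following values.
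\begin{center}
\begin{tabular}{ll}
state & value\\ \hline
edge of a hexagon, used for a contact & $\alpha=3.4$\\
exit face of a hexagon, with $3$ or $4$ free vertices & $\beta_3=6.7$, \ $\beta_4=10.1$\\
exit face of a span, with $4$ or $5$ free vertices & $\gamma_4=9.5$, \ $\gamma_5=12.9$\\
half-edge along which an exit string proceeds & $y=13.7$
\end{tabular}
\end{center}
In a face with $k$ free vertices, the other $6-k$ vertices are consecutive and \emph{marked}. Marked vertices belong to earlier witnesses, and the next witness avoids them.

The \emph{score} of a set of steps is the sum, over these steps, of the weight times the total value of the list of states that can follow. We claim that, for $x=1/3$, the steps from any state have score strictly smaller than the value of that state. We only need upper bounds, so we may ignore constraints.

\smallskip
\emph{(a) A hexagon with a given entry edge, not reached by a contact.} There are $5$ exit edges and $6$ colourings. The list of states consists of the four monochromatic edges and the exit face, in which we mark the endpoints of the exit edge. The score is
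\[
h:=\frac{30}{3^6}(4\alpha+\beta_4)=\frac{237}{243}<1 .
\]

\smallskip
\emph{(b) A contact through a given edge.} Use the numbering of Lemma \ref{lem_contact}, which is determined by the earlier steps. There are ten pairs $1\le j<k\le5$. Each has two colourings and four new vertices. For $t=2,3,4$ there are $6,5,3$ pairs with $t\ne j$ and $t<k$, so there are $14$ possible next contact edges in all.

For the four pairs with $j=1$, the exit face contains three consecutive vertices of the last two hexagons, and we mark these. For the other six pairs we mark two vertices. The score is
\[
\frac2{81}(14\alpha+4\beta_3+6\beta_4)=\frac{10}3<\alpha .
\]

\smallskip
\emph{(c) A bead reached along a given half-edge.} Its colour is determined. Suppose first that the bead is a vertex. The string may proceed along two half-edges. If it stops, the exit face is the face at this vertex that does not contain the incoming edge, because the string is shortest. We mark this one vertex.

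Suppose next that the bead is a loop of length $\ell$. There are at most $\ell$ half-edges along which to proceed. There are at most $\ell$ possible exit faces, and in each we mark the endpoints of an edge of the loop. The score is at most
\[
\frac{\gamma_5+2y}3+\lambda(\gamma_4+y)<13.67<y .
\]

\smallskip
\emph{(d) A core with an entry path of $q$ vertices, from a face $f$.} Regard $C\cup Q$ as a cycle with a pendant path. It has $o+q$ unused half-edges outside $C$, and an exit string starts along one of them. These half-edges cut the outer boundary of $C\cup Q$ into $o+q$ pieces, each on one face, and one of these faces is $f$. Each of the others contains an edge of $C\cup Q$, whose endpoints we mark. So the list of states has total value at most
\[
(o+q-1)\gamma_4+(o+q)y .
\]

If $q=0$, the core has a run on $f$. For a given first edge of this run, the score is at most
\[
A:=M_2(\gamma_4+y)-M_1\gamma_4 .
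\]
If $q\ge1$, the path leaves its first vertex along the edge that is not on $f$. For a given first vertex, there are at most $2^{q-1}$ choices for the path and its last edge, which gives an outward half-edge of the core. Since $\sum_{q\ge1}2^{q-1}3^{-q}=1$ and $\sum_{q\ge1}q\,2^{q-1}3^{-q}=3$, the score is at most
\[
P:=M_2(\gamma_4+y)+M_1(2\gamma_4+3y).
\]

\smallskip
\emph{(e) A face with $k$ free vertices.} It has $k-1$ edges with both endpoints free. Two of the free vertices, and two of these edges, are next to a marked vertex.

Suppose that the next witness starts at one of these extreme positions, and that the previous item or the next item is a span. By \eqref{eq_dom}, the extreme free vertex and its marked neighbour lie in different domains. They are adjacent, so they have different colours. By colour symmetry, only two thirds of the colourings of the step remain. In this case the $k$ vertices count as $k-\frac23$, and the $k-1$ edges count as $k-\frac53$.

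The steps that begin a span therefore have score at most
\begin{align*}
R_k&:=(k-\tfrac53)A+(k-\tfrac23)P\\
&\phantom{:}=(2k-\tfrac73)M_2(\gamma_4+y)+M_1\big((k+\tfrac13)\gamma_4+(3k-2)y\big).
\end{align*}
Lemma \ref{lem_num} gives $R_3<4.62$, $R_4<7.03$ and $R_5<9.43$. Adding the steps in (a), the scores of the four types of face are at most
\begin{align*}
2h+R_3&<6.62<\beta_3, & 3h+R_4&<10.03<\beta_4,\\
\tfrac73h+R_4&<9.37<\gamma_4, & \tfrac{10}3h+R_5&<12.77<\gamma_5 .
\end{align*}
This proves the claim.

\smallskip
For general $x$, the same counts bound the six scores by power series in $x$ with nonnegative coefficients. These converge for $x<1/2$, since $p_\ell\le2^\ell$. By continuity there are $x_1\in(1/3,1/2)$ and $\theta<1$ such that, at $x_1$, each score is at most $\theta$ times the value of the state. The first step, from a face without marks, has finite score. All values exceed $1$, so the sequences of $t$ steps have total weight $O(\theta^t)$. Summing over $t$ proves the lemma.
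\end{proof}

\subsection{Conclusion}
Let $B$ be irregular, and suppose that no large loop meets $B^+$.

If (R1) holds, then Section \ref{sec_chain} gives a chain whose pattern occurs and is supported in $B^+$. By \eqref{eq_size} it has at least $n/10$ vertices.

If (R1) fails, some $v\in B$ is joined by a monochromatic path to a vertex at distance more than $n/200$. Take a shortest string from the bead of $v$ to a bead containing such a vertex. Since no large loop meets $B^+$, this string lies in $B^+$. It gives a pattern that occurs and has at least $n/200$ vertices. At $x=1/3$, the total weight of adding one bead to a string and choosing the next half-edge is at most $\frac23+\lambda<1$. After decreasing $x_1>1/3$ if necessary, the strings from $v$ therefore have finite $x_1$-mass.

In both cases there are $O(n^2)$ choices of the initial face or vertex. Fix $x_0$ with $1/3<x_0<\min(x_1,0.35)$. The patterns just described have $x_0$-mass $O\big(n^2(x_0/x_1)^{n/200}\big)$. This proves Proposition \ref{prop_main}.\qed

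\section{Proof of Lemma \ref{lem_vm}}\label{sec_vm}

Let $H$ be obtained from the $k\times k$ grid by replacing each vertex with a path $u,w,u'$. The edges going left and down are attached to $u$, and those going right and up are attached to $u'$. Local complementations at $w,u',w$, followed by deletion of $w$ and $u'$, contract this path to a point. So it is enough to obtain $H$ as a vertex-minor of $G(\sigma)$.

The $3k\times3k$ grid contains a subdivision of $H$, with $u,w,u'$ placed at $(3i,3j)$, $(3i+1,3j)$, $(3i+1,3j+1)$. Since $H$ has maximum degree $3$, the graph $\mathcal R$ also contains a subdivision of $H$ \cite[Section 1.7]{D}.

\smallskip
\emph{Circuits and connectors.} Let $z\in\mathcal R$. By (R2) and planar duality, there is an open circuit $O_z$ around the centre of $B_z$, at distance between $n$ and $2n$ from it. For an edge $zz'$ of $\mathcal R$, consider the rectangle of width $n$ whose axis joins the two centres. For the same reason it has an open crossing in the long direction. Keep a part of this crossing that joins $O_z$ to $O_{z'}$ outside both circuits, and call it a \emph{connector}.

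Any two of these circuits and connectors are at distance at least $n/2$, except for a connector and a circuit at one of its ends. By (R1), sets at such a distance meet families of domains that are disjoint and non-adjacent in $G(\sigma)$.

For a vertex $v$ of $H$, let $J_v$ be the set of domains that meet the circuit at the corresponding site of $\mathcal R$. It is connected in $G(\sigma)$. For an edge $e=vv'$ of $H$, let $K_e$ be the set of domains that meet the connectors and the intermediate circuits along the corresponding path of $\mathcal R$. Take a shortest path from $J_v$ to $J_{v'}$ in the subgraph of $G(\sigma)$ induced by $J_v\cup K_e\cup J_{v'}$, and let $P_e$ be its interior.

Then $P_e$ is an induced path, with at least four vertices by (R1). Only its first vertex is adjacent to $J_v$, and only its last vertex is adjacent to $J_{v'}$. We call these vertices \emph{terminals} of $v$ and $v'$ respectively. There are no other edges between the sets $J_v$ and $P_e$. Delete all vertices outside these sets.

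\smallskip
\emph{Removing the sets $J_v$.} We use a familiar fact about vertex-minors. If a graph is connected and deleting a vertex $s$ disconnects it, then local complementation at $s$ followed by deletion of $s$ leaves it connected. Indeed, neighbours of $s$ that were in different components become adjacent, so the neighbourhood of $s$ becomes connected. Every other vertex is still joined to this neighbourhood.

Apply this fact to the graph formed by $J_v$ and the terminals of $v$, removing the vertices of $J_v$ one at a time. No edge outside this graph changes. We are left with a connected graph on at most three terminals. If it is a triangle, apply local complementation at one terminal and delete that terminal. The next vertex of its path then becomes a vertex of degree three, and the triangle disappears.

The result is a subdivision of $H$. Each subdividing vertex can be suppressed by a local complementation and a deletion, which yields $H$. All the steps take polynomial time.\qed

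\appendix
\section{Proof of Lemma \ref{lem_num}}\label{app}

Only even $\ell\ge6$ contribute. The exact enumeration in \cite{EG} (see also sequence A006774 in \cite{OEIS}) gives, for $\ell=6,8,10,\dots$,
\[
p_\ell=1,\ 0,\ 3,\ 2,\ 12,\ 18,\ 65,\ 138,\ 432,\ 1074,\ 3231,\ 8718,\ 25999,\ \dots
\]
We use these values for $\ell\le18$. For $20\le\ell\le60$ the same table shows that $p_\ell\le48\cdot3^{(\ell-18)/2}$. For $\ell\ge62$ we use $p_\ell\le2^\ell$. The resulting contributions, in units of $10^{-6}$ and rounded up, are as follows.
\begin{center}
\begin{tabular}{c|rrrrrrrr|r}
$\ell$ & 6 & 10 & 12 & 14 & 16 & 18 & 20--60 & $\ge62$ & total\\ \hline
$M_1$ & 4116 & 204 & 966 & 267 & 85 & 310 & 194 & 2 & 6144\\
$M_2$ & 24692 & 1626 & 8688 & 2663 & 925 & 3709 & 2510 & 55 & 44868\\
$\lambda$ & 8231 & 847 & 91 & 82 & 18 & 10 & 5 & 1 & 9285
\end{tabular}
\end{center}
The last two ranges are bounded by geometric series.
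\begin{itemize}
\item For $M_2$, the bound on the term $\ell=20$ is at most $1330\cdot10^{-6}$, and consecutive bounds have ratio at most $0.47$. The bound on the term $\ell=62$ is at most $26.5\cdot10^{-6}$, and the ratio from there on is at most $0.51$.
\item The entries for $M_1$ follow from those for $M_2$, since $o\ge13$ and $o\ge34$ in the two ranges.
\item For $\lambda$, the first terms of the two ranges are at most $2.8\cdot10^{-6}$ and $10^{-8}$, and the ratios are at most $0.41$ and $0.5$.\qed
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKLT} I. Affleck, T. Kennedy, E.H. Lieb, H. Tasaki. \emph{Valence bond ground states in isotropic quantum antiferromagnets}. Comm. Math. Phys. 115 (1988), 477--528.

\bibitem{Br} D.E. Browne, M.B. Elliott, S.T. Flammia, S.T. Merkel, A. Miyake, A.J. Short. \emph{Phase transition of computational power in the resource states for one-way quantum computation}. New J. Phys. 10 (2008), 023010.

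\bibitem{DBB} A.S. Darmawan, G.K. Brennen, S.D. Bartlett. \emph{Measurement-based quantum computation in a two-dimensional phase of matter}. New J. Phys. 14 (2012), 013023.

\bibitem{D} R. Diestel. \emph{Graph Theory}. 5th edition, Springer, 2017.

\bibitem{EG} I.G. Enting, A.J. Guttmann. \emph{Polygons on the honeycomb lattice}. J. Phys. A 22 (1989), 1371--1384.

\bibitem{G} G. Grimmett. \emph{Percolation}. 2nd edition, Springer, 1999.

\bibitem{GT} Q.-P. Gu, H. Tamaki. \emph{Constant-factor approximations of branch-decomposition and largest grid minor of planar graphs in $O(n^{1+\epsilon})$ time}. Theoret. Comput. Sci. 412 (2011), 4100--4109.

\bibitem{Guo} W. Guo, M. Litvinov, T.-C. Wei, A. Khan, K.C. Smith. \emph{Measurement-based preparation of higher-dimensional AKLT states and their quantum computational power}. arXiv:2602.07201.

\bibitem{HEB} M. Hein, J. Eisert, H.J. Briegel. \emph{Multiparty entanglement in graph states}. Phys. Rev. A 69 (2004), 062311.

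\bibitem{KLT} T. Kennedy, E.H. Lieb, H. Tasaki. \emph{A two-dimensional isotropic quantum antiferromagnet with unique disordered ground state}. J. Stat. Phys. 53 (1988), 383--415.

\bibitem{KRE} K. Kieling, T. Rudolph, J. Eisert. \emph{Percolation, renormalization, and quantum computing with nondeterministic gates}. Phys. Rev. Lett. 99 (2007), 130501.

\bibitem{M} A. Miyake. \emph{Quantum computational capability of a 2D valence bond solid phase}. Ann. Phys. 326 (2011), 1656--1671.

\bibitem{NKZ} H. Niggemann, A. Kl\"umper, J. Zittartz. \emph{Quantum phase transition in spin-3/2 systems on the hexagonal lattice: optimum ground state approach}. Z. Phys. B 104 (1997), 103--110.

\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, oeis.org.

\bibitem{RB} R. Raussendorf, H.J. Briegel. \emph{A one-way quantum computer}. Phys. Rev. Lett. 86 (2001), 5188--5191.

\bibitem{RST} N. Robertson, P. Seymour, R. Thomas. \emph{Quickly excluding a planar graph}. J. Combin. Theory Ser. B 62 (1994), 323--348.

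\bibitem{WAR1} T.-C. Wei, I. Affleck, R. Raussendorf. \emph{Affleck--Kennedy--Lieb--Tasaki state on a honeycomb lattice is a universal quantum computational resource}. Phys. Rev. Lett. 106 (2011), 070501.

\bibitem{WAR2} T.-C. Wei, I. Affleck, R. Raussendorf. \emph{Two-dimensional Affleck--Kennedy--Lieb--Tasaki state on the honeycomb lattice is a universal resource for quantum computation}. Phys. Rev. A 86 (2012), 032328; arXiv:1009.2840.

\bibitem{WRA} T.-C. Wei, R. Raussendorf, I. Affleck. \emph{Some aspects of Affleck--Kennedy--Lieb--Tasaki models: tensor network, physical properties, spectral gap, deformation, and quantum computation}. arXiv:2201.09307.

\end{thebibliography}

\end{document}
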